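\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\un}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\rg}{\mathring r}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\medbreak\noindent{\bf Step #1:} \emph{#2}\par\nopagebreak\smallskip}

\title{Diffusion dynamics for two-type spheres out of equilibrium:\\
tempered baths, explosion, and infinitely many spheres}
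\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Brownian hard spheres moving among infinitely many small Brownian particles, the dynamical version of the Asakura--Oosawa model. This process has so far been constructed for almost every initial configuration under a reversible measure. For finitely many spheres, we prove global strong existence and pathwise uniqueness from \emph{every} admissible configuration whose number of particles grows at most polynomially. The growth condition that suffices for free particles is not enough: for $d\ge2$ and $\alpha>4/3$, a bath with at most $\exp(R^\alpha)$ particles within distance $R$ can expel a sphere to infinity in finite time. For infinitely many spheres, we construct the dynamics from every configuration with uniformly positive gaps and bounded local density, for a short time in general, and up to any prescribed time if the spheres are dilute enough.
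\end{abstract}

\section{Introduction: the dynamics and its initial configurations}

Place a few hard spheres in a cloud of small Brownian particles, arranged as unevenly as one likes, and let the system evolve. The spheres are pushed from crowded regions towards emptier ones, and an infinite cloud may have an infinite amount of free energy to spend on them. Can it drive a sphere to infinity in finite time?

The answer depends on how fast the cloud grows. We first explain why, and then fix the mathematical setting.

\subsection{The role of the initial condition: a short heuristic}

In the model of Asakura and Oosawa \cite{AO}, colloids are hard spheres, and polymers are small particles which ignore each other but cannot enter the colloids. Fradon, Kern, R\oe lly and Zass \cite{FKRZ} introduced the corresponding reflected diffusion. At equilibrium, time reversal removes the collision terms from the equation, so a sphere oscillates no more than a Brownian motion does. Out of equilibrium the collisions produce a true drift. A direct comparison with equilibrium costs a factor exponential in the number of particles, and gives no useful bound on that drift.

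It is better to compare the bath with a freely diffusing one. The two differ only through the particles lying in a thin layer around the spheres. Populating this layer is expensive, because the spheres must then exclude a comparable number of particles from their interior. This leads to a closed estimate on the collisions, which is strong enough for baths of polynomial growth.

A much denser cloud behaves differently. Its edge advances like a nearly rigid wall, and walls meeting at a small angle squeeze a sphere forward much faster than they move themselves. This can cause an explosion.

\subsection{The mathematical setting}

Fix $d\ge1$, radii $0<\dot r<\rg$ and a mobility $\sigma>0$, and put $r=\rg+\dot r$. A \emph{ball} is either a \emph{sphere}, of radius $\rg$ and centre $X_i\in\R^d$, or a \emph{particle}, of radius $\dot r$ and centre $Y_k\in\R^d$. When the type is irrelevant we use a label $a$ and write $Z_a$ for the centre. We set $\sigma_a=1$ for spheres and $\sigma_a=\sigma$ for particles.

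A pair $e=\{a,a'\}$ is \emph{constrained} if it contains a sphere. Its contact distance $r_e$ is $2\rg$ for two spheres and $r$ otherwise. A configuration $(z_a)$ is \emph{admissible} if $|z_a-z_{a'}|\ge r_e$ for all constrained pairs, and such a pair \emph{touches} when equality holds. Particles may overlap or coincide. Given independent Brownian motions $W_a$ in $\R^d$, the dynamics is
\begin{equation}\tag{$\mathfrak S$}\label{S}
\begin{cases}
\displaystyle X_i(t)=x_i+W_i(t)+\int_0^t b_i(X)\,ds+\sum_{j\ne i}\int_0^t(X_i-X_j)\,d\ell_{ij}+\sum_k\int_0^t(X_i-Y_k)\,d\ell_{ik},\\[3mm]
\displaystyle Y_k(t)=y_k+\sigma W_k(t)+\sigma^2\sum_i\int_0^t(Y_k-X_i)\,d\ell_{ik}.
\end{cases}
\end{equation}
A solution is continuous, adapted and admissible at all times. Its local times $\ell_e$ are continuous, adapted and non-decreasing, start from $0$, grow only when $e$ touches, and satisfy $\sum_{e\ni a}\ell_e(t)<\infty$ for each $a$. As in finite dimension, uniqueness refers to the centres.

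If the number $n$ of spheres is finite, $b$ is any bounded Lipschitz function of their positions. The equation of \cite{FKRZ} is the case $b_i=-\frac12\nabla\mathring\psi(x_i)$, with $\mathring\psi$ a confining potential. If $n=\infty$ we take $b=0$, which gives the equation of Fradon and Zass \cite{FZ}. We write
\[
N(R)=\#\{k:|y_k|\le R\},\qquad F_k(t)=y_k+\sigma W_k(t),\qquad \Lambda=\sum_e\ell_e
\]
for the counting function of the initial bath, the free path of particle $k$, and the total local time. The closed Euclidean ball is denoted by $B(x,R)$. Constants $c,C>0$ may change from line to line.

\bigbreak
Our purpose is to solve \eqref{S} under conditions that can be checked on the initial configuration. In Section \ref{sec:global} we treat finitely many spheres. Theorem \ref{th:main} extends \cite[Theorem 2.1]{FKRZ} from almost every equilibrium configuration to every configuration of polynomial growth. In Section \ref{sec:explosion} we show that a bath of stretched exponential growth can make the solution explode (Theorem \ref{th:explosion}). In Section \ref{sec:infinite} we treat infinitely many spheres at positive density, on a bounded time interval (Theorem \ref{th:infinite}).

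\section{Finitely many spheres in an arbitrary tempered bath}\label{sec:global}

Tanemura \cite{T96} constructed the dynamics of infinitely many identical Brownian hard balls; smooth interactions were added later, see \cite{FR,T21}. For the two-type system, a unique strong solution was obtained in \cite[Theorem 2.1]{FKRZ} for $n<\infty$, and in \cite{FZ} for $n=\infty$. In these works the good initial configurations form a set of full measure for an equilibrium state. Osada's non-explosion criterion for tagged particles \cite{O} also rests on a reversible measure.

Explicit classes of initial configurations are available for smooth potentials in low dimension, by work of Fritz \cite{Fri}, and for colliding particles on the line, see \cite{BBR}. We are not aware of an earlier result of this kind for infinite systems of Brownian balls with hard cores in dimension $d\ge2$.

\subsection{Global existence and uniqueness}

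We consider two conditions on the initial bath:
\begin{equation}\tag{G}\label{G}
\sum_k \e^{-c|y_k|^2}<\infty\quad\text{for every }c>0,
\end{equation}
\begin{equation}\tag{P}\label{P}
\liminf_{R\to\infty}\frac{\log N(R)}{\log R}<\infty .
\end{equation}
The first is the classical condition under which free Brownian particles stay locally finite. The second asks for a polynomial bound along one sequence of radii only. Both hold if the bath is \emph{tempered}, that is, if $N(R)=O(R^p)$ for some $p$.

\begin{theorem}\label{th:main}
Let $n<\infty$. For every admissible initial configuration satisfying \eqref{G} and \eqref{P}, equation \eqref{S} has a strong solution on $[0,\infty)$, which is pathwise unique among all solutions. Almost surely, only finitely many particles touch a sphere during each bounded time interval, and the configuration satisfies \eqref{G} and \eqref{P} at all times.
\end{theorem}

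Under the reversible measure of \cite{FKRZ} the particles are Poissonian outside the spheres, so $N(R)=O(R^d)$ almost surely. Theorem \ref{th:main} therefore contains \cite[Theorem 2.1]{FKRZ}. It also covers lattices, a bath filling a half-space, densities growing like any power of the distance, and initial contacts. The drift need not be confining, nor a gradient.

The proof has four steps. The first two produce a solution up to an explosion time. The third contains the main estimate, and the fourth excludes explosion.

\step1{Finite systems and pathwise uniqueness.}

For a finite set $S$ of balls, let $Z^S$ denote the solution of \eqref{S} with all other balls removed. In the coordinates $u_a=z_a/\sigma_a$ it is a normally reflected diffusion $U$ in
\[
\D_S=\{u: g_e(u)\ge0\text{ for all }e\},\qquad g_e=\tfrac12\big(|z_a-z_{a'}|^2-r_e^2\big).
\]
Gradients and densities on $\D_S$ always refer to these coordinates. For $b=0$ the equation reads
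\[
U=U(0)+W+A,\qquad A=\sum_e\int_0^\cdot\nabla g_e(U)\,d\ell_e .
\]
We use the following known result. It is \cite[Theorems 2.2 and 2.5]{F}, see also \cite[Theorem 1]{ST}; the geometric hypotheses on $\D_S$ are verified in the proof of \cite[Proposition 2.2]{FKRZ}.

\begin{proposition}\label{prop:finite}
A finite system has a unique strong solution from each point of $\D_S$. If $b=0$, Lebesgue measure on $\D_S$ is reversible for it.
\end{proposition}

When the gradients of the active constraints are linearly dependent, the reflection term may not determine the $\ell_e$. We then select the local times whose vector of densities with respect to $|dA|$ has the smallest Euclidean norm. This choice is adapted, and the local times within a group of balls are unaffected by balls that do not touch the group.

Uniqueness follows from the usual exterior sphere estimate \cite{LS}, which does not depend on the dimension.

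\begin{lemma}\label{lem:unique}
Let $n<\infty$, with finitely or infinitely many particles. Two families of paths which solve \eqref{S} on $[0,t]$, with the same initial configuration and the same driving paths, have the same centres.
\end{lemma}

\begin{proof}
The total local times $\Lambda,\Lambda'$ are finite, so $\Delta=\sum_a\sigma_a^{-2}|Z_a-Z_a'|^2$ is finite and can be differentiated term by term. Write $Z_e=Z_a-Z_{a'}$. The reflection terms contribute $2\sum_e(Z_e-Z_e')\cdot(Z_e\,d\ell_e-Z_e'\,d\ell_e')$ to $d\Delta$. On the support of $d\ell_e$ we have $|Z_e|\le|Z_e'|$, hence
\[
2(Z_e-Z_e')\cdot Z_e\le|Z_e-Z_e'|^2\le C\Delta,
\]
and symmetrically for $d\ell'_e$. Thus $d\Delta\le C\Delta\,(dt+d\Lambda+d\Lambda')$, and Gronwall's lemma gives $\Delta=0$.
\end{proof}

We also need two standard properties of reflected Brownian motion. Their proofs are given in Section \ref{sec:standard}.

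\begin{lemma}\label{lem:standard}
Consider a finite system with $b=0$, and let $t>0$.
\begin{enumerate}
\item[(i)] Under $\mathbb P=\int_{\D_S}P_u\,du$, the process $\hat U=U(t-\cdot)$ satisfies $\hat U=\hat U(0)+\hat W+\hat A$, where $\hat A=A(t)-A(t-\cdot)$ and, given $\hat U(0)$, $\hat W$ is a Brownian motion in the filtration of $\hat U$.
\item[(ii)] For every starting point, the law of $U(t)$ is absolutely continuous.
\end{enumerate}
\end{lemma}

\step2{The solution up to its explosion time.}

In this step we assume only \eqref{G}. We may suppose that there are infinitely many particles, labelled so that $|y_k|$ is non-decreasing. By the Borel--Cantelli lemma, almost surely, for every $T$,
\begin{equation}\label{eq:free}
\sup_{t\le T}|F_k(t)-y_k|\le|y_k|/2\quad\text{for all but finitely many }k.
\end{equation}
Let $Z^m=(X^m,Y^m)$ be the solution for the $n$ spheres and the first $m$ particles, completed by $Y^m_k=F_k$ for $k>m$. It solves \eqref{S} up to the time
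\[
\zeta_m=\inf\{t:|F_k(t)-X_i^m(t)|\le r\text{ for some }k>m\text{ and some }i\}.
\]
By Lemma \ref{lem:unique}, $Z^{m'}=Z^m$ on $[0,\zeta_m]$ for $m'\ge m$. Hence $\zeta_m$ increases to a limit $\zeta$, and the $Z^m$ define a strong solution $Z$ on $[0,\zeta)$. Any other solution agrees with $Z$ as long as both exist. Moreover, almost surely,
\begin{equation}\label{eq:alternative}
\zeta>0,\qquad\text{and}\qquad \zeta<\infty\ \Longrightarrow\ \sup_{t<\zeta}\max_i|X_i(t)|=\infty .
\end{equation}
Indeed, if either assertion fails, then $\zeta<\infty$ and there is $R$ such that $|X_i^m|\le R$ on $[0,\zeta_m]$ for all $m$ and $i$. For large $m$, by \eqref{eq:free}, no $F_k$ with $k>m$ visits $B(0,R+r+1)$ before time $\zeta+1$. Since $X^m$ is continuous, this contradicts the definition of $\zeta_m$.

\step3{A bound on the total local time.}

Let $p_t$ be the heat kernel on $\R^d$. Over a short time, the next estimate depends on the number of particles only through a small power.

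\begin{proposition}\label{prop:key}
Let $b=0$ and $0<s_0<s_1$. There is a constant $C_*$, depending only on $d,n,\rg,\dot r,\sigma,s_0,s_1$, with the following property. Consider $n$ spheres and $m\ge3$ particles. Suppose that $U(0)$ has a density bounded by $H\prod_a p_s(u_a-u_a^0)$, for some $H\ge1$, $s\in[s_0,s_1]$ and points $u^0_a\in\R^d$. Then
\[
E\,\Lambda(t)\le C_*(1+\log H)\,m^{C_*t},\qquad 0\le t\le1 .
\]
\end{proposition}

The comparison with a time-dependent product density is in the spirit of Yau's relative entropy method \cite{Y}. We carry it out on path space, using the backward martingales of Lyons and Zheng \cite{LZ}. The resulting inequality \eqref{eq:exp} is akin to Crooks' fluctuation relation \cite{C}.

\begin{proof}
All constants below depend only on the parameters listed in the statement. We write $\D$ for the domain of the system.

\smallskip\noindent
(i) \emph{A reference density.} Let $h_0$ be the probability density on $\R^d$ proportional to $\e^{-|w|}$, and put $h_t=p_t*h_0$ and $f_t=p_t+h_t/m$. For $t\in[s_0,s_1+1]$ we have $|\nabla h_t|\le h_t$ and $h_t(w)\ge c\,\e^{-|w|}$. The quantity $|\nabla p_t(w)|=|w|p_t(w)/t$ is therefore at most $h_t(w)/m$ when $|w|$ exceeds a large multiple of $\sqrt{\log m}$. Otherwise it is at most $C\sqrt{\log m}\,p_t(w)$. Hence, for some $C_0\ge1$,
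\[
|\nabla\log f_t|\le K:=C_0\sqrt{\log m}.
\]
Define $\psi_t(u)=\prod_a f_{s+t}(u_a-u_a^0)$ and $\varphi_t=\log\psi_t$. The initial density is at most $H\psi_0$. Since $\psi$ solves the heat equation, $\partial_t\varphi=\frac12\Delta\varphi+\frac12|\nabla\varphi|^2$, and It\^o's formula gives
\begin{equation}\label{eq:ito}
\varphi_t(U(t))-\varphi_0(U(0))=\int_0^t\nabla\varphi\cdot(dW+dA)+\int_0^t\Big(\Delta\varphi+\frac12|\nabla\varphi|^2\Big)dt' .
\end{equation}

\smallskip\noindent
(ii) \emph{The boundary layer.} For given positions $x_1,\dots,x_n$ of the spheres, let
\[
O=\bigcup_iB(x_i,r),\qquad O'=\bigcup_iB(x_i,r+r/K),
\]
and let $\cN(u)$ be the number of particles in $O'$. In the variable $y$, the factor of $\psi_t$ attached to a particle defines a measure $\mathfrak m$ of mass $1+1/m$, whose density has a $K/\sigma$-Lipschitz logarithm. The dilation of ratio $1+1/K\le2$ about $x_i$ moves the points of $B(x_i,r)$ by at most $r/K$. Therefore $\mathfrak m(O')\le C_1\mathfrak m(O)$, with $C_1=n2^d\e^{r/\sigma}$. With $\lambda=\log(1+1/C_1)$ we obtain
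\[
\int_{O^c}\e^{\lambda\un_{O'}}\,d\mathfrak m\le\mathfrak m(\R^d)-\mathfrak m(O)+\mathfrak m(O')/C_1\le1+1/m .
\]
Integrating first over the particles and then over the spheres yields
\begin{equation}\label{eq:static}
\int_\D\psi_t\,\e^{\lambda\cN}du\le(1+1/m)^{m+n}\le2^n\e .
\end{equation}

\smallskip\noindent
(iii) \emph{A vector field which opens every contact.} Put
\[
v(w)=\sum_{i=1}^n\frac{w-x_i}{\sqrt{1+|w-x_i|^2}},\qquad
\chi(w)=1-\prod_{i=1}^n\chi_0\Big(\frac Kr\big(|w-x_i|-r\big)\Big),
\]
where $\chi_0:\R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Thus $\chi=1$ on $O$, $\chi=0$ outside $O'$, and $|\nabla\chi|\le CK$. Let $V(u)$ have component $v(x_i)$ on sphere $i$ and component $\sigma^{-1}\chi(y_k)v(y_k)$ on particle $k$. Each summand of $v$ is the gradient of a convex function, hence monotone. When $e=\{a,a'\}$ touches, we keep only the summand centred at a sphere of $e$ and get
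\[
V\cdot\nabla g_e=\big(v(z_a)-v(z_{a'})\big)\cdot(z_a-z_{a'})\ge\frac{r_e^2}{\sqrt{1+r_e^2}} .
\]
At such a point $|\nabla\varphi\cdot\nabla g_e|\le CK$. So for $\kappa=C_2K$, with $C_2$ large enough,
\begin{equation}\label{eq:open}
(2\kappa V-\nabla\varphi)\cdot\nabla g_e\ge1\quad\text{whenever $e$ touches}.
\end{equation}
Only the spheres and the particles in $O'$ contribute to $V$ and to its divergence. Therefore
\begin{equation}\label{eq:bulk}
\kappa|\dv V|+\kappa|V\cdot\nabla\varphi|+\tfrac12\kappa^2|V|^2\le CK^2(1+\cN).
\end{equation}

\smallskip\noindent
(iv) \emph{Time reversal.} The field $\Theta=\nabla\varphi-\kappa V$ is smooth and bounded. In the notation of Lemma \ref{lem:standard}(i), let $\mathcal E$ be the value at time $t$ of the exponential martingale of $\int\Theta_{t-t'}(\hat U(t'))\cdot d\hat W(t')$. Then $\mathbb E[G(U(t))\,\mathcal E]=\int_\D G$ for every $G\ge0$.

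The Riemann sums defining $\int\Theta\cdot d\hat U$ are, up to sign, right-endpoint sums for $U$. They converge to $-\int\Theta\cdot dU-\int\dv\Theta\,dt'$. Also $\int\Theta\cdot d\hat A=\int\Theta\cdot dA$. Consequently
\[
\log\mathcal E=-\int_0^t\Theta\cdot dW-2\int_0^t\Theta\cdot dA-\int_0^t\Big(\dv\Theta+\frac12|\Theta|^2\Big)dt' .
\]
Take $G=\psi_t\e^{\lambda\cN}$, and set $\Xi=\log\big(G(U(t))\,\mathcal E/\psi_0(U(0))\big)$. The law of our process is at most $H\psi_0(U(0))\,\mathbb P$, so \eqref{eq:static} gives
\begin{equation}\label{eq:exp}
E\,\e^{\Xi}\le2^n\e H .
\end{equation}
When \eqref{eq:ito} is added to $\log\mathcal E$, the terms involving particles outside $O'$ cancel:
\[
\Xi=\lambda\cN(U(t))+\kappa\int_0^tV\cdot dW+\int_0^t(2\kappa V-\nabla\varphi)\cdot dA
+\int_0^t\Big(\kappa\dv V+\kappa V\cdot\nabla\varphi-\frac{\kappa^2}2|V|^2\Big)dt' .
\]
The stochastic integral is centred. Jensen's inequality, together with \eqref{eq:open}--\eqref{eq:exp}, gives
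\[
\lambda E\cN(U(t))+E\Lambda(t)\le\log(2^n\e H)+CK^2\int_0^t\big(1+E\cN(U(t'))\big)dt' .
\]
Since $\cN\le m$, Gronwall's lemma applies. As $K^2=C_0^2\log m$, it yields the claim.
\end{proof}

\step4{The explosion time is infinite.}

By Girsanov's theorem for the $n$ spheres and the Cauchy--Schwarz inequality, $P(\zeta_m<T)$ is at most $\e^{\|b\|_\infty^2T/2}$ times the square root of the same probability for $b=0$. We may thus assume $b=0$.

By \eqref{P}, there are $p>0$ and a sequence of radii $R\to\infty$ along which $N(R)\le R^p$. Fix $0<s_0<s_1$ and put $\delta=\min\{1,1/(2pC_*)\}$. We claim that
\begin{equation}\label{eq:nogap}
P(s<\zeta\le s+\delta)=0\qquad\text{for all }s\in[s_0,s_1].
\end{equation}
Let $U^m$ be the rescaled vector of the spheres and the first $m$ particles of $Z^m$, and let $u^0_a=z_a/\sigma_a$. By Lemma \ref{lem:standard}(ii), the law of $U^{m}(s)$ has a density $\rho_m$ with respect to $\prod_ap_s(u_a-u_a^0)\,du$. Up to a null set, $\{\zeta>s\}$ is the union over integers $m_0,H_0$ of the events
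\[
\Omega_0=\{\zeta_{m_0}>s,\ \rho_{m_0}(U^{m_0}(s))\le H_0\}.
\]
Fix such an event with $P(\Omega_0)>0$, and let $m\ge m_0$. On $\Omega_0$, the vector $U^m(s)$ consists of $U^{m_0}(s)$ and the points $F_k(s)/\sigma$, $m_0<k\le m$. Under $P$ these points are Gaussian and independent of $U^{m_0}(s)$. Hence, given $\Omega_0$, the law of $U^m(s)$ satisfies the assumption of Proposition \ref{prop:key} with $H=H_0/P(\Omega_0)$, which does not depend on $m$. For $m=N(R)$, with $R$ large in our sequence, the Markov property gives
\begin{equation}\label{eq:sqrtR}
E\big[\Lambda^m(s+\delta)-\Lambda^m(s)\,\big|\,\Omega_0\big]\le C_*(1+\log H)\sqrt R .
\end{equation}
On $\Omega_0$, for $t\in[s,s+\delta]$,
\[
|X_i^m(t)|\le|X_i^{m_0}(s)|+|W_i(t)-W_i(s)|+2\rg\,\big(\Lambda^m(s+\delta)-\Lambda^m(s)\big).
\]
By \eqref{eq:sqrtR}, with conditional probability tending to one, all the spheres of $Z^m$ stay in $B(0,R/4)$ during $[s,s+\delta]$. By \eqref{eq:free}, with probability tending to one, no $F_k$ with $k>m$ visits $B(0,R/2)$ before time $s_1+2$. Hence $P(\zeta_m\le s+\delta\mid\Omega_0)\to0$ along the sequence. Since $\zeta\ge\zeta_m$, this proves \eqref{eq:nogap}.

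It follows that $P(s_0<\zeta\le s_1)=0$ for all $0<s_0<s_1$. As $\zeta>0$, we conclude that $\zeta=\infty$ almost surely. On a bounded time interval $Z$ then coincides with some $Z^m$, so only finitely many particles touch a sphere. By \eqref{eq:free}, $|Y_k(t)|\ge|y_k|/2$ on that interval for all but finitely many $k$. This preserves \eqref{G} and \eqref{P}, and Theorem \ref{th:main} is proved. \qed

\subsection{Time reversal and densities for finite systems}\label{sec:standard}

\begin{proof}[Proof of Lemma \ref{lem:standard}]
Each $g_e(U)$ is a non-negative continuous semimartingale whose quadratic variation has the positive density $|\nabla g_e(U)|^2$. By the occupation time formula, $U$ spends zero time on the boundary. In particular $W=\int\un_{\{U\notin\partial\D_S\}}dU$ is an adapted functional of $U$.

(i) By reversibility $\hat U$ has the law of $U$. It thus has a decomposition of the same form, with its own reflection term $\hat A$, which we have to identify. The formulas for the local time at $0$ of a non-negative semimartingale \cite[Section VI.1]{RY} give, for every time interval $I$,
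\[
\int_I\un_{\{g_e(U)=0\}}\nabla g_e(U)\cdot dA=\lim_{\eps\to0}\frac1{2\eps}\int_I\un_{\{g_e(U)<\eps\}}|\nabla g_e(U)|^2\,dt' .
\]
The same holds for $(\hat U,\hat A)$, and the right-hand side is unchanged by time reversal. Consider the difference between $dA$ and the image of $d\hat A$ under $t'\mapsto t-t'$. Its density with respect to its total variation lies in the span of the gradients of the active constraints. By the displayed identity it is also orthogonal to each of them. So this difference vanishes.

(ii) Let $\mathcal Z$ be a Lebesgue null set and $h(t,u)=P_u(U(t)\in\mathcal Z)$. By invariance of Lebesgue measure, $h=0$ for almost every $(t,u)$. Let $u$ be an interior point. Choose independently a uniform time in $(0,t)$ and a small uniform radius $\varrho$. Let $\tau$ be the minimum of that time and the exit time from $B(u,\varrho)$. Up to time $\tau$ the process is a Brownian motion, so $(\tau,U(\tau))$ has a density. The strong Markov property gives $h(t,u)=E_u\,h(t-\tau,U(\tau))=0$. If $u$ is a boundary point, apply the Markov property at a time $t'<t$ at which $U(t')$ is almost surely interior.
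\end{proof}

\section{Occurrence of an explosion in a dense bath}\label{sec:explosion}

Step 2 used only \eqref{G}, and one might expect this condition to suffice in Theorem \ref{th:main}. It does not. Explosion caused by oblique reflection in a fixed narrowing domain was studied by Menshikov, Mijatovi\'c and Wade \cite{MMW}. Here the reflection is normal, and the narrowing domain is created by the particles.

\begin{theorem}\label{th:explosion}
Let $d\ge2$, $1\le n<\infty$, $\alpha>4/3$ and $\eps\in(0,1)$. There is an admissible configuration satisfying \eqref{G}, with $N(R)\le\exp(R^\alpha)$ for all $R$, such that
\[
P\Big(\zeta\le1\ \text{ and }\ \lim_{t\uparrow\zeta}|X_1(t)|=\infty\Big)\ge1-\eps .
\]
In particular \eqref{S} has no solution on $[0,1]$ from this configuration, on any probability space.
\end{theorem}

We divide the proof into three steps.

\step1{The initial configuration.}

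Choose $2/3<\beta<\min\{1,\alpha/2\}$ and $0<\gamma<\beta-2/3$. For $v\ge1$ put
\[
D(v)=v^\beta-v^{\beta-\gamma},\qquad \eta_v=v^{\gamma-\beta},\qquad\theta_v=v^{\beta-\gamma-1}.
\]
The walls will have thickness $\eta_v$ and slope of order $\theta_v$. Our choice of exponents gives
\begin{equation}\label{eq:thin}
\eta_v=o(\theta_v^2)\qquad(v\to\infty),
\end{equation}
and this is where $\alpha>4/3$ is needed.

Write $\R^d=\R\times\R^{d-1}$ and $\bp(v,\omega)=(v,D(v)\omega)$, where $\omega$ ranges over the $2(d-1)$ signed coordinate vectors of $\R^{d-1}$. Let $J$ be a large integer. The \emph{sources} are the points $\bp(j,\omega)$ with $j\ge J$ an integer. Place $\lceil\exp(j^{2\beta}/2\sigma^2)\rceil$ particles at each source $\bp(j,\omega)$. Place the first sphere at $(3J,0)$, and sphere $i\ge2$ at $(-iJ,0)$.

For large $J$ this configuration is admissible and satisfies $N(R)\le\exp(R^\alpha)$. It satisfies \eqref{G} because $2\beta<2$. Below, $o(1)$ refers to $J\to\infty$, uniformly in the other variables. Set
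\[
s_*=\frac{\gamma}{64d},\qquad t_*=(1-s_*)^2,\qquad s(t)=1-\sqrt{t\vee t_*},\qquad\varrho_j(t)=(1-s(t))\,j^\beta .
\]
For $t\in[t_*,1]$, the free particles of a source fill a ball of radius close to $\varrho_j(t)$.

\step2{Every collision pushes the sphere forward.}

The function $\pi$ in the next lemma measures how deeply a sphere centred at $x$ enters such a ball.

\begin{lemma}\label{lem:geometry}
Let $J$ be large, $s\in[0,s_*]$, and $x=(\xi,w)$ with $\xi\ge2J$ and $|w|\le\xi^\beta/(2\sqrt d)$. Put
\[
\pi(v,\omega)=(1-s)v^\beta+r-|x-\bp(v,\omega)|,
\]
and assume that $\pi(j,\omega)\le\eta_j$ for every source. Then:
\begin{enumerate}
\item[(i)] $\xi^{-\gamma}\le2s$ and $|w|\le\xi^\beta/(4\sqrt d)$.
\item[(ii)] If $|y-x|=r$, and $|y-\bp|\le(1-s)j^\beta+\eta_j$ for a source $\bp=\bp(j,\omega)$, then the first coordinate of $x-y$ is at least $r\gamma\theta_j/8$, and $(y-\bp)\cdot(y-x)\le0$.
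\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $j=\lfloor\xi\rfloor$, and $\omega$ with $w\cdot\omega\ge|w|/\sqrt d$. Since $|w|\le D(j)/\sqrt d$, we have $|D(j)\omega-w|^2\le D(j)^2-D(j)|w|/\sqrt d$. Hence $|x-\bp(j,\omega)|\le1+D(j)-|w|/(2\sqrt d)$. From $\pi(j,\omega)\le1$ we deduce
\[
j^{\beta-\gamma}+\frac{|w|}{2\sqrt d}\le sj^\beta+2 .
\]
This gives the following bounds, which imply (i):
\begin{equation}\label{eq:schedule}
\xi^{-\gamma}\le(1+o(1))\,s,\qquad|w|\le2\sqrt d\,s\,\xi^\beta .
\end{equation}

(ii) The triangle inequality gives $\pi(j,\omega)\ge-\eta_j$. So $|x-\bp|=(1-s)j^\beta+O(1)$ and $j=(1+o(1))\xi$. In particular $j-1\ge J$, and $\pi(j,\omega)-\pi(j-1,\omega)\ge-3\eta_j$. Let $\bn(v)$ be the unit vector pointing from $\bp(v,\omega)$ to $x$, and $\bn_1(v)$ its first coordinate. By the mean value theorem, for some $v\in(j-1,j)$,
\[
-3\eta_j\le\partial_v\pi=(1-s)\beta v^{\beta-1}+\bn_1+D'(v)\,\bn\cdot(0,\omega).
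\]
We have $|w|<D(v)$ and $|x-\bp(v,\omega)|\ge\xi^\beta/2$. Thus $\bn\cdot(0,\omega)$ is negative and, by \eqref{eq:schedule},
\[
|\bn\cdot(0,\omega)|\ge(\bn\cdot(0,\omega))^2\ge1-|\bn_1|-16ds^2 .
\]
As $0<D'(v)\le v^{\beta-1}\le1$, we obtain
\[
-3\eta_j\le\bn_1+|\bn_1|+v^{\beta-1}\big(-\beta s+(\beta-\gamma)v^{-\gamma}+16ds^2\big).
\]
By \eqref{eq:schedule} and the choice of $s_*$, the last bracket is at most $-\gamma s/2$, and $sv^{\beta-1}\ge(1-o(1))\theta_j$. Since $|\bn(v)-\bn(j)|=O(j^{-\beta})=o(\theta_j)$, it follows that $\bn_1(j)\ge(\gamma/4-o(1))\theta_j$.

Next, $(x-y)\cdot\bn(j)\ge|x-\bp|-|y-\bp|\ge r-2\eta_j$. Hence $|x-y-r\bn(j)|^2\le4r\eta_j$, which is $o(\theta_j^2)$ by \eqref{eq:thin}. This proves the first assertion. Finally,
\[
(y-\bp)\cdot(y-x)=r^2-|x-\bp|\,(x-y)\cdot\bn(j)\le r^2-|x-\bp|(r-2\eta_j)<0 .\qedhere
\]
\end{proof}

\step3{The sphere cannot enter the walls.}

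We need one fact on the free particles, whose proof is postponed to the end of the section.

\begin{lemma}\label{lem:fill}
With probability $1-o(1)$, the following holds for all sources $\bp=\bp(j,\omega)$ and all $t\in[t_*,1]$. Every Euclidean ball of radius $\eta_j/4$, centred at distance $\varrho_j(t)-\eta_j/2$ from $\bp$, contains $F_k(t)$ for more than $j^3$ particles $k$ of this source.
\end{lemma}

Write $X_1=(\xi,w)$. Let $\tau$ be the first time in $[0,\zeta\wedge1)$ at which one of the following occurs, and $\tau=\zeta\wedge1$ if none does:
\begin{enumerate}
\item[(a)] $|W_i(t)+\int_0^tb_i(X)|\ge\log J$ for some sphere $i$;
\item[(b)] $\xi\le2J$ or $|w|\ge\xi^\beta/(2\sqrt d)$;
\item[(c)] a particle $k$ of a source $\bp=\bp(j,\omega)$ touches a sphere while $|Y_k-\bp|\ge\varrho_j(t)+\eta_j$;
\item[(d)] $|X_1-\bp(j,\omega)|\le\varrho_j(t)+r-\eta_j$ for some source.
\end{enumerate}
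None holds at time $0$. On compact subsets of $[0,\zeta)$ only finitely many particles and sources are relevant. So if $\tau<\zeta\wedge1$, one of (a)--(d) holds at time $\tau$.

Before $\tau$, the spheres $i\ge2$ touch nothing. Indeed, until their first contact they stay within $\log J$ of their initial positions, while $X_1$ and the sets $B(\bp(j,\omega),\varrho_j+\eta_j)$ lie in the half-space of positive first coordinate. Lemma \ref{lem:geometry} applies to $X_1(t)$ with $s=s(t)$, for $t<\tau$. Hence every collision before $\tau$ increases $\xi$, and for each source $\bp=\bp(j,\omega)$,
\begin{equation}\label{eq:momentum}
\xi(t)\ge3J-\log J+\frac{r\gamma\theta_j}8\sum_{k\text{ from }\bp}\ell_{1k}(t).
\end{equation}
We now show that $P(\tau<\zeta\wedge1)=o(1)$.

\smallskip\noindent\emph{Cases (a) and (b).} The first has probability $o(1)$. The second cannot hold at $\tau$, by \eqref{eq:momentum}, Lemma \ref{lem:geometry}(i) and continuity.

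\smallskip\noindent\emph{Case (c).} For a particle $k$ of the source $\bp=\bp(j,\omega)$, consider
\[
M_k(t)=(1+j^{2\beta}t)^{-d/2}\exp\frac{|Y_k(t)-\bp|^2}{2\sigma^2(t+j^{-2\beta})} .
\]
For a free particle this is the mixture martingale of Robbins and Siegmund \cite{RS}. By Lemma \ref{lem:geometry}(ii), collisions before $\tau$ can only decrease it. Stopped at $\tau\wedge\zeta_m$, it is thus a positive supermartingale starting from $1$, for every $m$. With $\bar t=t\vee t_*\in[1/4,1]$ we have $(\varrho_j(t)+\eta_j)^2\ge j^{2\beta}(\bar t+j^{-2\beta})+j^\gamma-1$. By the maximal inequality, the probability that $k$ causes (c) at time $\tau$ is at most
\[
(1+j^{2\beta})^{d/2}\exp\Big(-\frac{j^{2\beta}}{2\sigma^2}-\frac{j^\gamma-1}{4\sigma^2}\Big).
\]
The sum of these bounds over all particles is $o(1)$.

\smallskip\noindent\emph{Case (d).} This requires $\tau>t_*$. Indeed, up to time $\tau\wedge t_*$ and until the first contact of $X_1$, we have
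\[
|X_1-\bp(j,\omega)|\ge D(j)-\log J>\varrho_j(t_*)+r+1
\]
for every source. So (d) fails during this period, and a contact would trigger (c).

Suppose then that (d) holds at $\tau>t_*$ for $\bp=\bp(j,\omega)$. By continuity it holds with equality. In particular $\xi(\tau)\le2j$, and $B(X_1(\tau),r-\eta_j/4)$ contains a Euclidean ball of the kind described in Lemma \ref{lem:fill}. If $F_k(\tau)$ lies in it, admissibility forces
\[
\sigma^2r\,\ell_{1k}(\tau)\ge|Y_k(\tau)-F_k(\tau)|\ge\eta_j/4 .
\]
By \eqref{eq:momentum}, at most $Cj/(\theta_j\eta_j)=Cj^2$ particles of $\bp$ have this property. By Lemma \ref{lem:fill}, case (d) therefore has probability $o(1)$.

\smallskip
We have shown that $\tau=\zeta\wedge1$ with probability $1-o(1)$. On this event $\xi(t)^{-\gamma}\le2s(t)$ for all $t<\zeta\wedge1$. Since $s(t)\to0$ as $t\to1$, this forces $\zeta\le1$. The other spheres stay bounded and $|w|\le\xi^\beta$, so $\xi$ is unbounded by \eqref{eq:alternative}. As $\xi$ is the sum of a bounded function and a non-decreasing one, it tends to infinity. The last assertion of Theorem \ref{th:explosion} follows from Lemma \ref{lem:unique}. \qed

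\begin{proof}[Proof of Lemma \ref{lem:fill}]
Given $t$ and a ball $B$ as in the statement, choose $t'\in j^{-2}\Z$ with $t'\le t<t'+j^{-2}$, and a point $x'\in j^{-1}\Z^d$ closest to the centre of $B$. Since $1/j=o(\eta_j)$,
\[
B(x',2/j)\subset B,\qquad B(x',1/j)\subset B\big(\bp,\,j^\beta\sqrt{t'}-\eta_j/4\big).
\]
Count the particles of $\bp$ such that $F_k(t')\in B(x',1/j)$ and $F_k$ stays within $1/j$ of $F_k(t')$ during $[t',t'+j^{-2}]$. For all of them $F_k(t)\in B$. Each particle is counted with probability at least $cj^{-d}\exp(-j^{2\beta}/2\sigma^2+j^\gamma/4\sigma^2)$. The count is thus binomial, with mean at least $cj^{-d}\exp(j^\gamma/4\sigma^2)$. By Chebyshev's inequality, it is at most $j^3$ with probability at most $Cj^d\exp(-j^\gamma/4\sigma^2)$. There are $O(j^{2d+2})$ pairs $(t',x')$ for each source, and we conclude by summing over $j\ge J$.
\end{proof}

\begin{remark}
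Theorems \ref{th:main} and \ref{th:explosion} leave open the growth rates between polynomial and $\exp(R^{4/3})$. We do not know whether $4/3$ is the critical exponent.
\end{remark}

\section{Infinitely many spheres with a prescribed initial configuration}\label{sec:infinite}

Let now $b=0$, with countably many balls of each type. Fradon and Zass \cite{FZ} solve \eqref{S} for all times and for almost every configuration under any Gibbs measure, with uniqueness in a class of regular paths. We consider instead all the configurations such that, for given $\eps>0$ and $M<\infty$,
\begin{equation}\tag{H}\label{H}
\begin{gathered}
|z_a-z_{a'}|\ge r_e+2\eps\ \text{ for every constrained pair }e=\{a,a'\},\\
\text{and every cell contains at most $M$ of the points $z_a$.}
\end{gathered}
\end{equation}
Here a \emph{cell} is a cube $w+[0,1)^d$ with $w\in\Z^d$. The \emph{contact graph} of a solution on $[0,T]$ joins two balls if they touch at some time in $[0,T]$. Its connected components are called \emph{clusters}.

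\begin{theorem}\label{th:infinite}
Fix $\eps$ and $M$.
\begin{enumerate}
\item[(i)] There is $T>0$ such that, from every configuration satisfying \eqref{H}, equation \eqref{S} has a strong solution on $[0,T]$ with finite clusters. It is pathwise unique among solutions with finite clusters.
\item[(ii)] For every $T<\infty$ there is $L<\infty$ such that the same conclusion holds on $[0,T]$, for every configuration satisfying \eqref{H} whose spheres are at mutual distances at least $L$.
\end{enumerate}
\end{theorem}

Part (i) applies, for instance, to spheres on any lattice of minimal distance larger than $2\rg$, hence at any density below that of the densest lattice packing. In part (ii) the bath need not be dilute. Because of the finite horizon and of \eqref{H}, the theorem does not contain the result of \cite{FZ}. It supplies explicit initial configurations, which an almost-everywhere statement cannot do.

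\step1{The action of a finite subsystem.}

For a continuous path $f$ on a compact interval and $\delta>0$, define the \emph{action}
\[
\A_\delta(f)=\sup\sum_l\frac1{|I_l|}.
\]
The supremum runs over finite families of intervals with disjoint interiors such that each $f(I_l)$ has diameter at least $\delta$. The \emph{$\delta$-moves} of $f$ are the successive time intervals it needs to reach distance $\delta$ from its position at the beginning of the interval.

Let $S$ be a finite set of balls of a configuration satisfying \eqref{H}, and consider $Z^S$ on $[0,T]$. Let $\nu_a$ be the number of $\eps$-moves completed by $Z_a^S$, and put $\A(S)=\sum_{a\in S}\A_\eps(Z^S_a)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:moves}
\sum_{a\in S}\nu_a^2\le T\A(S).
\end{equation}
The trajectory of $a$ stays within $\eps$ of $1+\nu_a$ \emph{marks}, namely $z_a$ and its positions at the ends of its moves.

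Suppose that $a$ touches $a'$ before completing its first move. By \eqref{H}, $a'$ has then completed a move, and $z_a$ lies within $2\rg+2\eps$ of the latest mark of $a'$. We \emph{charge} $a$ to the move ending at that mark. By \eqref{H} again,
\begin{equation}\label{eq:charge}
\text{at most $C$ balls are charged to each completed move.}
\end{equation}
The following estimate replaces the equilibrium bounds of \cite{T96,FZ}. We prove it at the end of the section.

\begin{proposition}\label{prop:action}
For every $T$ there are $c,C$, depending only on $T,\eps,M,d,\rg,\dot r,\sigma$, such that $E\,\e^{c\A(S)}\le C^{|S|}$ for all finite $S$.
\end{proposition}

The action increases with $T$, so the constants obtained for $T=1$ serve for all $T\le1$.

\step2{Large clusters have a large action.}

Let $\Gamma(S)$ be the set of cells which meet the $2\rg$-neighbourhood of the trajectories of $Z^S$. Then $|\Gamma(S)|\le C\sum_a(1+\nu_a)$. Call $S$ \emph{tied} if the contact graph of $Z^S$ has no isolated vertex.

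\begin{lemma}\label{lem:trace}
If $S$ is tied and contains $n_S$ spheres, then for every integer $h\ge1$,
\[
|\Gamma(S)|\le CT\A(S)\qquad\text{and}\qquad|\Gamma(S)|\le CT\A(S)/h+Ch^{2d+3}n_S,
\]
where $C$ depends neither on $T$ nor on $h$.
\end{lemma}

\begin{proof}
By \eqref{eq:charge}, at most $C\sum_a\nu_a$ balls have $\nu_a=0$. With \eqref{eq:moves} this gives the first bound.

For the second bound, the balls with $\nu_a\ge h$ contribute at most $2\sum_a\nu_a^2/h$ to $\sum_a(1+\nu_a)$. A particle with $\nu_a<h$ touches a sphere, so it starts within $Ch$ of a mark of a sphere. The balls with $\nu_a<h$ therefore contribute at most $Ch^{d+1}\sum_i(1+\nu_i)$, the sum running over the spheres. It remains to use $1+\nu_i\le h^{d+2}+2\nu_i^2/h^{d+2}$ and \eqref{eq:moves}.
\end{proof}

Declare two cells adjacent if their closures meet, and fix a ball $a$. Let $\mathcal B_k$ be the event that there are tied sets $S,S'$, possibly empty, such that $\Gamma=\Gamma(S)\cup\Gamma(S')$ is connected, covers $z_a$, and has $k$ cells. Given $\lambda>0$, we can ensure that for all large $k$ any such sets satisfy
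\begin{equation}\label{eq:costly}
\A(S)+\A(S')\ge\lambda k .
\end{equation}
In case (i), this follows from the first bound of Lemma \ref{lem:trace} by taking $T\le1$ small. In case (ii), for large $L$, at most $1+Ck/L$ spheres start in $\Gamma$. Indeed, if there are at least two, connectedness provides $cL$ cells of $\Gamma$ within distance $L/3$ of each of them. We then use the second bound, choosing first $h$ and then $L$ large.

There are at most $C^k$ possible sets $\Gamma$. The sets $S$ and $S'$ consist of balls starting in $\Gamma$, which leaves at most $4^{Mk}$ choices. For each choice, by Proposition \ref{prop:action} and the Cauchy--Schwarz inequality, \eqref{eq:costly} has probability at most $C^{Mk}\e^{-c\lambda k/2}$. None of these constants depends on $\lambda$. Fixing $\lambda$ large, we get $P(\mathcal B_k)\le\e^{-k}$ for large $k$. Almost surely, therefore, each $a$ has a finite $k_a$ such that $\mathcal B_k$ fails for all $k\ge k_a$.

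\step3{Convergence of the finite subsystems.}

Let $Z$ and $Z'$ be solutions with finite clusters, each for the whole system or for a subfamily of the balls. Superpose their contact graphs, and consider a path from $a$ to $a'\ne a$ in the resulting graph. Let $S$ be the union of the $Z$-clusters containing a $Z$-edge of this path, and define $S'$ from $Z'$ in the same way.

By Lemma \ref{lem:unique}, $Z=Z^S$ on $S$ and $Z'=Z^{S'}$ on $S'$. So both sets are tied, and $\Gamma(S)\cup\Gamma(S')$ is connected and covers $z_a$ and $z_{a'}$. It follows that $|z_a-z_{a'}|\le\sqrt d\,k_a$. In particular the component $\mathcal C$ of $a$ in the superposed graph is finite.

Suppose that both families contain all the balls starting in $B(z_a,\sqrt d\,k_a)$. Then the restrictions of $Z$ and $Z'$ to $\mathcal C$ both solve the finite system of $\mathcal C$, and so they coincide. Thus $a$ has the same path and the same cluster in $Z$ and in $Z'$. This proves uniqueness.

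Now let $S_R$ be the set of balls starting in $B(0,R)$. By what precedes, the path, the cluster and the selected local times of each ball in $Z^{S_R}$ are eventually constant as $R\to\infty$. The limit is adapted and admissible, has finite clusters, and solves \eqref{S}. This proves Theorem \ref{th:infinite}. \qed

\medskip
It remains to prove Proposition \ref{prop:action}. We use the forward--backward decomposition of \cite{LZ}, as is done at equilibrium in \cite{FKRZ}. To make it available from a deterministic configuration, we insert each ball into the system only after it has diffused freely for a while.

\begin{proof}[Proof of Proposition \ref{prop:action}]
(i) \emph{The action of a Brownian motion.} Put $\delta=\eps/(2\max\{1,\sigma\})$. An interval on which a Brownian path $W$ has diameter at least $\delta$ contains a whole $\delta/4$-move. So $\A_\delta(W)\le\sum_l1/\Delta_l$, where the $\Delta_l$ are the lengths of the $\delta/4$-moves completed by time $T$. The lengths of successive moves are i.i.d., and $E\,\e^{c_0/\Delta_1}<\infty$ for some $c_0>0$. Choose $\mu$ with $E\,\e^{c_0/\Delta_1-\mu\Delta_1}\le1/2$. Summing over the number of completed moves gives
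\begin{equation}\label{eq:BMaction}
E\,\e^{c_0\A_\delta(W)}\le2\e^{\mu T}.
\end{equation}

\smallskip\noindent
(ii) \emph{Insertion times.} Write $Z=Z^S$. Let $\tau_a>0$ be the minimum of $T$, the first contact time of $a$, and the end of its first $\eps$-move. If $\tau_a<T$, then $\tau_a$ is at least the length of the first move of $a$, or of a move to which $a$ is charged. By \eqref{eq:charge},
\begin{equation}\label{eq:tau}
\sum_a\frac1{\tau_a}\le C\big(|S|+\A(S)\big).
\end{equation}
Fix numbers $t_a\in\{2^{-l}T:l\ge1\}$, and let $\Omega_{\mathbf t}=\{t_a<\tau_a\le2t_a\text{ for all }a\in S\}$. As $\mathbf t=(t_a)$ varies, these events partition the probability space.

Consider the following auxiliary process. Ball $a$ is absent before time $t_a$, and is then inserted at $z_a+\sigma_aW_a(t_a)$. The process is killed if an insertion produces an inadmissible configuration. Between insertions, the balls which are present follow the finite dynamics. On $\Omega_{\mathbf t}$ this process survives and agrees with $Z$.

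The inserted positions are independent Gaussian vectors. So the law of the surviving process is at most $\prod_a(Ct_a^{-d/2})\,Q$, where $Q$ is the $\sigma$-finite measure obtained by inserting each ball according to Lebesgue measure instead.

\smallskip\noindent
(iii) \emph{Time reversal.} Under $Q$, an insertion turns Lebesgue measure on the admissible configurations of the old family of balls into Lebesgue measure on those of the new family. We can thus reverse the intervals between insertions one after the other, by Proposition \ref{prop:finite}. The backward process starts from Lebesgue measure on $\D_S$, follows the finite dynamics, and loses ball $a$ at time $T-t_a$. It is never killed. Given $Z(T)$, its driving processes $\hat W_a$ are therefore independent Brownian motions on the intervals $[0,T-t_a]$. With $\Sigma=\sum_a|Z_a(T)-z_a|$, we deduce from \eqref{eq:BMaction} that
\begin{equation}\label{eq:back}
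E\Big[\un_{\Omega_{\mathbf t}}\exp\Big(c_0\sum_a\A_\delta(\hat W_a)-\Sigma\Big)\Big]\le\prod_a Ct_a^{-d/2}.
\end{equation}
By Lemma \ref{lem:standard}(i), the reflection terms cancel between the forward and the backward equations. On $\Omega_{\mathbf t}$, for $t\ge t_a$,
\[
Z_a(t)-Z_a(t_a)=\frac{\sigma_a}2\Big(W_a(t)-W_a(t_a)+\hat W_a(T-t)-\hat W_a(T-t_a)\Big),
\]
while $Z_a=z_a+\sigma_aW_a$ before $t_a$. Consequently $\A_\eps(Z_a)\le\A_\delta(W_a)+\A_\delta(\hat W_a)$. By \eqref{eq:BMaction}, \eqref{eq:back} and the Cauchy--Schwarz inequality,
\[
E\Big[\un_{\Omega_{\mathbf t}}\,\e^{(c_0\A(S)-\Sigma)/2}\Big]\le\prod_aCt_a^{-d/4}.
\]

\smallskip\noindent
(iv) \emph{Summation.} By \eqref{eq:moves}, $\Sigma\le\eps\sum_a(1+\nu_a)\le\frac{c_0}2\A(S)+C|S|$. By \eqref{eq:tau}, on $\Omega_{\mathbf t}$ we have $\frac{c_0}8\A(S)\ge c\sum_a1/t_a-C|S|$. Hence
\[
E\Big[\un_{\Omega_{\mathbf t}}\,\e^{c_0\A(S)/8}\Big]\le\prod_aCt_a^{-d/4}\e^{-c/t_a}.
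\]
The sum of the right-hand side over all choices of $\mathbf t$ is at most $C^{|S|}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AO} S.~Asakura and F.~Oosawa, On interaction between two bodies immersed in a solution of macromolecules, \emph{J. Chem. Phys.} 22 (1954), 1255--1256.

\bibitem{BBR} S.~Banerjee, A.~Budhiraja and P.~Rudzis, Strong existence, pathwise uniqueness and chains of collisions in infinite Brownian particle systems, arXiv:2501.07840.

\bibitem{C} G.~E.~Crooks, Entropy production fluctuation theorem and the nonequilibrium work relation for free energy differences, \emph{Phys. Rev. E} 60 (1999), 2721--2726.

\bibitem{F} M.~Fradon, Stochastic differential equations on domains defined by multiple constraints, \emph{Electron. Commun. Probab.} 18 (2013), no.~26.

\bibitem{FKRZ} M.~Fradon, J.~Kern, S.~R\oe lly and A.~Zass, Diffusion dynamics for an infinite system of two-type spheres and the associated depletion effect, arXiv:2306.02672.

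\bibitem{FR} M.~Fradon and S.~R\oe lly, Infinite system of Brownian balls with interaction: the non-reversible case, \emph{ESAIM Probab. Stat.} 11 (2007), 55--79.

\bibitem{FZ} M.~Fradon and A.~Zass, Infinite-dimensional diffusions and depletion interaction for a model of colloids, arXiv:2502.15628.

\bibitem{Fri} J.~Fritz, Gradient dynamics of infinite point systems, \emph{Ann. Probab.} 15 (1987), 478--514.

\bibitem{LS} P.-L.~Lions and A.-S.~Sznitman, Stochastic differential equations with reflecting boundary conditions, \emph{Comm. Pure Appl. Math.} 37 (1984), 511--537.

\bibitem{LZ} T.~J.~Lyons and W.~Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{MMW} M.~V.~Menshikov, A.~Mijatovi\'c and A.~R.~Wade, Reflecting Brownian motion in generalized parabolic domains: explosion and superdiffusivity, arXiv:2203.00966.

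\bibitem{O} H.~Osada, Tagged particle processes and their non-explosion criteria, arXiv:0905.3973.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{RS} H.~Robbins and D.~Siegmund, Boundary crossing probabilities for the Wiener process and sample sums, \emph{Ann. Math. Statist.} 41 (1970), 1410--1429.

\bibitem{ST} Y.~Saisho and H.~Tanaka, On the symmetry of a reflecting Brownian motion defined by Skorohod's equation for a multi-dimensional domain, \emph{Tokyo J. Math.} 10 (1987), 419--435.

\bibitem{T96} H.~Tanemura, A system of infinitely many mutually reflecting Brownian balls in $\R^d$, \emph{Probab. Theory Related Fields} 104 (1996), 399--426.

\bibitem{T21} H.~Tanemura, Infinite particle systems with hard-core and long-range interaction, arXiv:2112.11009.

\bibitem{Y} H.-T.~Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, \emph{Lett. Math. Phys.} 22 (1991), 63--80.

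\end{thebibliography}

\end{document}
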